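\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[The Szeg\H{o}--Weinberger inequality in Gauss space]{A short proof of the Szeg\H{o}--Weinberger inequality in Gauss space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiacchio and Di Blasio proved that the centered ball is the only maximizer of
the first nontrivial Neumann eigenvalue of the Hermite operator among the
possibly unbounded, origin-symmetric Lipschitz domains of given Gaussian
measure. We give a short proof, equality case included, which needs no
separation of variables, no ordinary differential equation and no monotonicity
property of eigenfunctions. A separate argument, given in an appendix, shows
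that the symmetry assumption can be dropped.

\medskip

\noindent\textsl{Mathematics Subject Classification:} 35P15, 35J70, 49R05
\end{abstract}
\maketitle

\section{Introduction}

The vibrations of a free membrane occupying a bounded smooth domain
$\Omega\subset\mathbb{R}^{N}$, with outer normal $\nu$, are governed by
\[
\begin{cases}
-\Delta u=\mu u & \text{in }\Omega,\\
\partial u/\partial\nu=0 & \text{on }\partial\Omega.
\end{cases}
\]
At given volume, balls have the largest first positive eigenvalue. Answering a
question of Kornhauser and Stakgold \cite{KS}, Szeg\H{o} \cite{Sz} showed this
for simply connected plane domains, and Weinberger \cite{W} settled the general
case. Weinberger continues the eigenfunctions $w(|x|)x_{i}/|x|$ of the ball
constantly along rays and uses them as trial functions on $\Omega$. He then
compares the integrals over the two sets by means of monotonicity properties of
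the profile $w$. The same scheme works in other settings, see, e.g.,
\cite{AB} for space forms and \cite{BCD} for a class of radial weights.

Here we are concerned with the Gaussian version of the problem,
\begin{equation}
\begin{cases}
Lu:=-\Delta u+x\cdot Du=\mu u & \text{in }\Omega,\\
\partial u/\partial\nu=0 & \text{on }\partial\Omega,
\end{cases}
\label{P}
\end{equation}
where $\Omega$ may be unbounded, and with its first nontrivial eigenvalue
$\mu_{1}(\Omega)$. Chiacchio and Di Blasio \cite[Theorem 4.1]{CD} proved that,
among Lipschitz domains with $\Omega=-\Omega$ and with given Gaussian measure,
the centered ball is the only maximizer of $\mu_{1}$.

Their proof follows Weinberger's scheme, and most of it is spent on the ball.
After separating variables, they show that the first eigenfunctions have the
form $w(|x|)x_{i}/|x|$ by comparing two singular Sturm--Liouville problems, with
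different arguments in three ranges of the radius. They conclude by
rearrangement, using that $w$ increases and that $(w')^{2}+(N-1)w^{2}/r^{2}$
decreases. The theorem has since been extended to harmonic means of eigenvalues
in \cite{GW}, \cite{C} and \cite{SWZ}, and parts of the proof have been
shortened on the way. Sun, Wang and Zhu \cite[Lemma 3.1]{SWZ} treat all radii by
one Sturm comparison, and Chiacchio \cite[Lemma 2.1]{C} gives a quick proof that
$w$ increases and $w/r$ decreases. Combining these two lemmas gives the simplest
earlier proof that we know. It still requires spherical harmonics, the
comparison of the two radial problems and two monotonicity results.

Our aim is to dispense with this analysis of the ball. We only use that a first
eigenfunction $u$ of the ball is odd, which takes one integration by parts. The
new point is the choice of the sphere from which $u$ is continued along rays.
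We do not prescribe it to be the boundary of the ball. We take a centered sphere
\emph{on which the mean of $|D_{\tau}u|^{2}-\mu u^{2}$ is smallest}, $D_{\tau}$
being the tangential gradient. The inequality for which monotonicity was needed
then holds by definition, and a suitable rotation of the continued function
does better on $\Omega$ than $u$ does on the ball.

The other ingredients are known ideas, which we carry out in full. The argument
for oddness is the one of Klartag \cite{K} and of Barthe and Klartag \cite{BK},
see also \cite{CFM}. Continuation along rays and the exchange of mass between
$\Omega$ and the ball come from \cite{W}. Averaging a trial function over the
orthogonal group, which replaces Weinberger's sum over the coordinates, is used
for instance by Laugesen and Siudeja \cite{LS}.

After fixing the notation in Section 2 and disposing of $N=1$ in Section 3, we
give the proof in Section 4. The Appendix is not needed for it. There we show,
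this time using the radial equation, that the centered ball remains the only
maximizer when no symmetry is imposed. This question is listed as open in the
concluding remarks of \cite{C}.

\section{Notation and preliminary results}

Let $d\gamma_{N}=\varphi_{N}\,dx$ with
$\varphi_{N}(x)=(2\pi)^{-N/2}e^{-|x|^{2}/2}$, and let $B_{r}=\{|x|<r\}$.
Throughout, $\Omega\subset\mathbb{R}^{N}$ is a Lipschitz open set with
$0<\gamma_{N}(\Omega)<1$, and $R$ is defined by
$\gamma_{N}(B_{R})=\gamma_{N}(\Omega)$. Note that
\begin{equation}
\gamma_{N}(\Omega\setminus B_{R})>0\quad\text{if }\Omega\neq B_{R}.
\label{out}
\end{equation}
Otherwise the two open sets would differ by a null set, and so would have the
same closure. But a Lipschitz open set is the interior of its closure.

The space $H^{1}(\Omega,\gamma_{N})$ consists of the functions which lie in
$L^{2}(\Omega,\gamma_{N})$ together with their weak gradient. It contains all
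bounded Lipschitz functions. We work with the variational definition
\begin{equation}
\mu_{1}(\Omega)=\inf\left\{  \frac{\int_{\Omega}|Dv|^{2}d\gamma_{N}}
{\int_{\Omega}v^{2}d\gamma_{N}}:\ 0\neq v\in H^{1}(\Omega,\gamma_{N}),\
\int_{\Omega}v\,d\gamma_{N}=0\right\}  ,
\label{var}
\end{equation}
and we do not need the infimum to be attained on $\Omega$. If $\Omega=-\Omega$,
odd functions automatically have mean value zero.

From now on $\mu=\mu_{1}(B_{R})$. By Rellich's theorem and elliptic regularity,
$\mu$ is positive and is attained, and the minimizers are
$C^{\infty}(\overline{B_{R}})$ solutions of (\ref{P}) in $B_{R}$. We call them
the first eigenfunctions of $B_{R}$. Since
$\varphi_{N}Lv=-\operatorname{div}(\varphi_{N}Dv)$, every
$v\in C^{2}(\overline{B_{R}})$ satisfies
\begin{equation}
\int_{B_{R}}|Dv|^{2}d\gamma_{N}=\int_{B_{R}}v\,Lv\,d\gamma_{N}
+\int_{\partial B_{R}}v\,\partial_{r}v\,\varphi_{N}\,d\mathcal{H}^{N-1}.
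\label{green}
\end{equation}
Here $\partial_{r}$ is the radial derivative. We write $D_{\tau}v$ for the
component of $Dv$ orthogonal to $x$, so that
$|Dv|^{2}=(\partial_{r}v)^{2}+|D_{\tau}v|^{2}$.

Finally, $\langle f\rangle_{r}$ is the mean of $f$ over $\partial B_{r}$. In
terms of the Haar probability measure $dQ$ of the orthogonal group,
\begin{equation}
\langle f\rangle_{|x|}=\int_{O(N)}f(Qx)\,dQ.
\label{haar}
\end{equation}

\section{The one-dimensional case}

When $N=1$, the only symmetric interval with the prescribed measure is $B_{R}$.
Any other symmetric competitor $\Omega$ is disconnected. It therefore carries a
nonzero, bounded, locally constant function with mean value zero, and
(\ref{var}) gives $\mu_{1}(\Omega)=0<\mu$.

\section{The $N$-dimensional case}

We begin with the one property of the ball that we need.

\begin{lemma}
\label{odd}Every first eigenfunction $u$ of $B_{R}$ is odd.
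\end{lemma}

\begin{proof}
The even function $v(x)=u(x)+u(-x)$ solves (\ref{P}) in $B_{R}$. Its derivatives
$v_{i}=\partial v/\partial x_{i}$ are odd, and differentiating the equation
gives $Lv_{i}=(\mu-1)v_{i}$. On $\partial B_{R}$ we have $x\cdot Dv=0$. Thus $Dv$
is tangent to $\partial B_{R}$, and we may differentiate this identity along
$Dv$:
\[
0=Dv\cdot D(x\cdot Dv)=|Dv|^{2}+R\sum_{i=1}^{N}v_{i}\,\partial_{r}v_{i}
\quad\text{on }\partial B_{R}.
\]
Hence $\sum_{i}v_{i}\,\partial_{r}v_{i}\leq0$ there. Applying (\ref{var}) and
(\ref{green}) to each $v_{i}$ and summing, we get
\[
\mu\int_{B_{R}}|Dv|^{2}d\gamma_{N}\leq\sum_{i=1}^{N}\int_{B_{R}}|Dv_{i}
|^{2}d\gamma_{N}\leq(\mu-1)\int_{B_{R}}|Dv|^{2}d\gamma_{N}.
\]
So $Dv=0$, and $v=Lv/\mu=0$.
\end{proof}

We can now prove the theorem of Chiacchio and Di Blasio.

\begin{theorem}
\label{main}Let $\Omega\subset\mathbb{R}^{N}$ be a possibly unbounded Lipschitz
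open set with $\Omega=-\Omega$ and $\gamma_{N}(\Omega)=\gamma_{N}(B_{R})$. Then
$\mu_{1}(\Omega)\leq\mu_{1}(B_{R})$, with equality if and only if
$\Omega=B_{R}$.
\end{theorem}

\begin{proof}
We assume $\Omega\neq B_{R}$ and prove that $\mu_{1}(\Omega)<\mu$. By Section 3
we may take $N\geq2$. Let $u$ be a first eigenfunction of $B_{R}$, and for
$0<r\leq R$ set
\[
e(r)=\left\langle |Du|^{2}-\mu u^{2}\right\rangle _{r},\qquad
m(r)=\left\langle |D_{\tau}u|^{2}-\mu u^{2}\right\rangle _{r}.
\]
By Lemma \ref{odd} we have $u(0)=0$, and so $\partial_{r}u\not\equiv0$.
Therefore
\[
\int_{B_{R}}m(|x|)\,d\gamma_{N}<\int_{B_{R}}e(|x|)\,d\gamma_{N}
=\int_{B_{R}}\left(  |Du|^{2}-\mu u^{2}\right)  d\gamma_{N}=0.
\]
Moreover $m$ is continuous, and $m(r)\geq-\mu\langle u^{2}\rangle_{r}\to0$ as
$r\to0$. Hence $m$ attains a negative minimum at some $\rho\in(0,R]$, and
\begin{equation}
e(r)\geq m(r)\geq m(\rho)\quad\text{for }0<r\leq R.
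\label{inside}
\end{equation}
As $m(\rho)<0$, the odd function $u$ does not vanish identically on the
connected sphere $\partial B_{\rho}$. It is thus not constant there, and
$\langle|D_{\tau}u|^{2}\rangle_{\rho}>0$.

Define an odd, bounded, Lipschitz function on $\mathbb{R}^{N}$ by
\[
U(x)=
\begin{cases}
u(x) & \text{if }|x|\leq\rho,\\
u(\rho x/|x|) & \text{if }|x|>\rho,
\end{cases}
\]
and let $E(r)=\langle|DU|^{2}-\mu U^{2}\rangle_{r}$. Then $E=e$ on $(0,\rho)$,
while
\begin{equation}
E(r)=\frac{\rho^{2}}{r^{2}}\left\langle |D_{\tau}u|^{2}\right\rangle _{\rho}
-\mu\left\langle u^{2}\right\rangle _{\rho}<m(\rho)\quad\text{for }r>\rho.
\label{outside}
\end{equation}
Using first (\ref{outside}) and (\ref{out}), and then (\ref{inside}), we obtain
\begin{align*}
\int_{\Omega}\big(E(|x|)-m(\rho)\big)\,d\gamma_{N}
&<\int_{\Omega\cap B_{\rho}}\big(e(|x|)-m(\rho)\big)\,d\gamma_{N}\\
&\leq\int_{B_{R}}\big(e(|x|)-m(\rho)\big)\,d\gamma_{N}
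=-m(\rho)\,\gamma_{N}(B_{R}).
\end{align*}
Since $\gamma_{N}(\Omega)=\gamma_{N}(B_{R})$, the terms containing $m(\rho)$
cancel. With $U_{Q}(x)=U(Qx)$, formula (\ref{haar}) and Fubini's theorem give
\[
\int_{O(N)}\int_{\Omega}\left(  |DU_{Q}|^{2}-\mu U_{Q}^{2}\right)
d\gamma_{N}\,dQ=\int_{\Omega}E(|x|)\,d\gamma_{N}<0.
\]
So the inner integral is negative for some $Q$. This $U_{Q}$ is not identically
zero on $\Omega$, and its Rayleigh quotient is less than $\mu$. Being odd, it is
admissible in (\ref{var}). Hence $\mu_{1}(\Omega)<\mu$.
\end{proof}

\begin{remark}
An analysis of the radial equation, as in the Appendix, shows that $m$ is
decreasing, so that in fact $\rho=R$. Choosing $\rho$ as a minimum point spares
us from proving it.
\end{remark}

\begin{remark}
The same proof applies to $e^{-V}dx$ whenever $V$ is smooth and radial and
$D^{2}V$ is positive definite. The only change is in Lemma \ref{odd}, where now
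$\sum_{i}v_{i}Lv_{i}=\mu|Dv|^{2}-D^{2}V(Dv,Dv)$. The condition
$(V'(r)/r)'\geq0$, under which the stronger inequality for the harmonic mean is
obtained in \cite{SWZ}, is therefore not needed for $\mu_{1}$ with these
weights.
\end{remark}

\section{Appendix}

We show here that the symmetry assumption can be removed, at the price of using
the radial equation. The lack of translation invariance does not prevent us from
moving the center of the trial functions as in \cite{W}, because moving it can
only improve the final estimate. The reason is the following elementary case of
Anderson's inequality \cite{An}:
\begin{equation}
\gamma_{N}(a+B_{r})<\gamma_{N}(B_{r})\quad\text{for }a\neq0,\ r>0.
\label{shift}
\end{equation}
Indeed, $(a+B_{r})\setminus B_{r}$ and $B_{r}\setminus(a+B_{r})$ have the same
positive Lebesgue measure, and $\varphi_{N}$ is smaller at every point of the
first set than at any point of the second.

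\begin{proposition}
For $N\geq2$, Theorem \ref{main} holds without the assumption $\Omega=-\Omega$.
\end{proposition}

For intervals of the real line the corresponding statement is contained in
\cite[Theorem 3.1]{CD}.

\begin{proof}
\emph{Step 1: the radial profile.} This step is essentially known, see
\cite{CD} and \cite[Lemma 2.1]{C}. Put $p(r)=r^{N-1}e^{-r^{2}/2}$. By separation
of variables, $B_{R}$ has a first eigenfunction $w(|x|)Y(x/|x|)$, where $Y$ is a
spherical harmonic of some degree $k$ and $w\in C^{\infty}([0,R])$. Its Rayleigh
quotient is
\[
\frac{\int_{0}^{R}\left(  (w')^{2}+k(k+N-2)r^{-2}w^{2}\right)  p\,dr}
{\int_{0}^{R}w^{2}p\,dr}.
\]
Lemma \ref{odd} excludes $k=0$, and minimality then forces $k=1$. Thus
\begin{equation}
(pw')'=\left(  \frac{N-1}{r^{2}}-\mu\right)  pw,\qquad w(0)=w'(R)=0.
\label{ode}
\end{equation}
Replacing $w$ by $|w|$ gives another minimizer, so we may assume $w\geq0$. A zero
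of $w$ in $(0,R]$ would then be a zero of $w'$ too, which is impossible by
uniqueness for the Cauchy problem. Hence $w>0$ on $(0,R]$.

By (\ref{ode}), the function $pw'$ vanishes at $0$ and at $R$, and it is first
strictly increasing and then strictly decreasing. So $w'>0$ on $(0,R)$. Next,
$W=p\,(w-rw')$ satisfies $W'=(\mu-1)rpw$ and $W(0)=0<W(R)$. Consequently $\mu>1$
and $W>0$ on $(0,R]$, that is, $rw'<w$.

Let $G(r)=w(\min\{r,R\})$ and $P(x)=G(|x|)x/|x|$, with $P(0)=0$. The field $P$ is
bounded and Lipschitz, and
\[
\sum_{i=1}^{N}\left(  |DP_{i}|^{2}-\mu P_{i}^{2}\right)  =F(|x|),\qquad
F:=(G')^{2}+\left(  \frac{N-1}{r^{2}}-\mu\right)  G^{2}.
\]
The $P_{i}$ restrict to first eigenfunctions of $B_{R}$, so
$\int_{B_{R}}F(|x|)\,d\gamma_{N}=0$. The function $F$ is bounded, continuous and
strictly decreasing on $(0,\infty)$. The monotonicity is clear for $r>R$, while
for $r<R$ equation (\ref{ode}) gives
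\[
F'=-\frac{2(N-1)}{r}\left(  w'-\frac{w}{r}\right)  ^{2}-2w'\,(2\mu w-rw')<0.
\]

\emph{Step 2: the center.} The vector field
$Z(a)=\int_{\Omega}P(x-a)\,d\gamma_{N}(x)$ is continuous, and by dominated
convergence
\[
Z(a)\cdot\frac{a}{|a|}\longrightarrow-w(R)\,\gamma_{N}(\Omega)<0
\quad\text{as }|a|\to\infty.
\]
By Brouwer's theorem $Z(a)=0$ for some $a\in\mathbb{R}^{N}$. For this $a$, all
the functions $P_{i}(\cdot-a)$ have mean value zero on $\Omega$.

\emph{Step 3: the comparison.} Suppose $\Omega\neq B_{R}$. The function
$H=F-F(R)$ is positive for $r<R$ and negative for $r>R$. With
$H^{+}=\max\{H,0\}$ we have
\begin{align*}
\int_{\Omega}H(|x-a|)\,d\gamma_{N}
&\leq\int_{\mathbb{R}^{N}}H^{+}(|x-a|)\,d\gamma_{N}\\
&\leq\int_{\mathbb{R}^{N}}H^{+}(|x|)\,d\gamma_{N}
=\int_{B_{R}}H(|x|)\,d\gamma_{N}.
\end{align*}
The second inequality follows from Cavalieri's principle and (\ref{shift}),
since the nonempty sets $\{x:H(|x-a|)>t\}$, $t>0$, are balls centered at $a$. It
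is strict if $a\neq0$. If $a=0$, the first inequality is strict by (\ref{out}).
In both cases, cancelling the terms containing $F(R)$, we find
\[
\int_{\Omega}F(|x-a|)\,d\gamma_{N}<\int_{B_{R}}F(|x|)\,d\gamma_{N}=0.
\]
Hence one of the functions $P_{i}(\cdot-a)$ has Rayleigh quotient less than $\mu$
on $\Omega$, and $\mu_{1}(\Omega)<\mu$.
\end{proof}

\end{document}
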